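\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\dd}{\delta\bar\delta}

\begin{document}

\begin{center}
{\Large\bf Soft Terms and Flavour Universality in M-theory\\[2mm]
to All Orders in the Warping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the tree-level soft terms of Ho\v rava--Witten M-theory to all
orders in the warping of the eleventh dimension, for any intersection numbers,
wall charges and five-branes. We then find every pattern of SUSY breaking by
the dilaton, the K\"ahler and five-brane moduli and the hidden wall that gives
universal scalar masses whatever the matter metric. With $N$ five-branes, these
patterns correspond to $N+2$ points in the plane whose squared distances obey
$h_{(1,1)}-1$ explicit linear equations. Without five-branes and hidden-wall
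$F$-terms there is exactly one pattern, unless the wall charge is proportional
to $J\wedge J$. It is not dilaton domination. In a Minkowski vacuum it gives
$m_0=m_{3/2}/2$, $|M_{1/2}|=\sqrt3\,m_0$, $A=-M_{1/2}$, and a modulus no heavier
than $m_{3/2}/\sqrt2$. We also obtain all-order sum rules for the $Z_3$, $Z_6$,
$Z_{12}$ and $SU(2)\times U(1)$ models and for the standard embedding, and
closed formulas for the dilaton-dominated masses in the $Z_{12}$ case.
\end{abstract}

\section{Introduction}

M-theory on $S^1/Z_2$~\cite{HW} reconciles Newton's constant with grand
unification~\cite{Witten}. Much is known about its four-dimensional~\cite{LOW1}
and five-dimensional~\cite{LOSW} effective actions, its
five-branes~\cite{LOW2,MPS}, its soft terms~\cite{CKM,Li,Munoz,CM,ADO} and
the transmission of SUSY breaking between its walls~\cite{ADGT,AS}.

The soft terms are fixed by the K\"ahler potential $K$, the superpotential $W$
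and the gauge kinetic function $f$. These are usually expanded in
\begin{equation}
\epsilon_1=\kappa^{2/3}\pi\rho/V^{2/3},
\end{equation}
which measures the warping along the interval. This parameter is of order one
at the physical values of the couplings, so a first-order calculation cannot
decide whether the scalar masses are universal.

Li~\cite{Li} compactified on $T^6/Z_3$, $T^6/Z_6$, $T^6/Z_{12}$ and with
$SU(2)\times U(1)$ invariance. He gave first-order soft terms in the $Z_{12}$
case and suggested that the violation of universality might be very small. It
was then found that the first-order correction is in general flavour
dependent, even for dilaton domination~\cite{LOW2,Munoz,ADGT}.
Ref.~\cite{LOW2} concluded that in general no pattern of SUSY breaking restores
universality. Later calculations of soft terms, such as~\cite{CM,ADO}, also use
first-order functions. Beyond that order, Paccetti Correia, Schmidt and
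Tavartkiladze~\cite{PST,PS1,PS2} wrote the five-dimensional theory in
superspace and found how the wall fields enter $K$. They evaluated $K$ for
$h_{(1,1)}=1$ and for an $h_{(1,1)}=3$ model with one charge. Their action is
our starting point. To our knowledge, neither the multi-moduli soft terms at
finite warping nor the set of universal patterns has been determined.

In this paper we determine both. We call a pattern of $F$-terms {\it flavour
blind} if it gives universal scalar masses for every matter metric on the
observable wall. Our main result, Eqs.~(\ref{main1}) and (\ref{main2}), lists all
the flavour blind patterns at any warping. One of them always exists: each
$F$-term is proportional to the real part of its modulus. That this alignment
preserves flavour when the couplings are homogeneous was observed by Choi and
Jeong~\cite{CJ} for type IIB vacua. What is new here is the converse and the
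complete list. Without five-branes and hidden-wall $F$-terms, the aligned
pattern is generically the only one, while five-branes can create others. For
the standard embedding with a non-singular intersection form, we show that
flavour blindness is also necessary for the actual soft terms to be universal.

Throughout, ``all orders'' means all orders in $\epsilon_1$ in the classical
two-derivative five-dimensional theory of~\cite{LOSW}. We neglect massive
Calabi--Yau modes, higher-derivative terms and loops. We assume that the matter
fields and the gauge $D$-terms have no vev, and that the complex structure and
observable bundle moduli have no $F$-term. As in~\cite{Li}, the remaining
$F$-terms are free parameters. In the orbifold models we keep only the
untwisted fields and also treat the charges as parameters.

The plan is as follows. Section 2 puts the warped supergravity in a convenient
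form. Section 3 gives the soft terms and the sum rules. Section 4 classifies
the flavour blind patterns. Section 5 treats the $Z_{12}$ case, and Section 6
concludes.

\section{SUGRA to All Orders in the Warping}

Let $\cN(\omega)=\frac16d_{ijk}\omega^i\omega^j\omega^k$ be the intersection
form. Let $\beta_0\in H^4$ be the charge of the observable wall. Let
$\beta_1,\dots,\beta_N$ be the non-zero effective classes of $N$ separated
five-branes, ordered from the observable wall to the hidden one. The chiral
moduli are the observable gauge kinetic function $f^o$, the $T^i$ and the
five-brane fields $Z_n$. We write
\begin{equation}
s_o=f^o+\bar f^o,\qquad t^i=T^i+\bar T^i,\qquad z_n=Z_n+\bar Z_n .
\end{equation}

The superspace action, Eq.~(2.11) of~\cite{PS1}, contains the odd vector
superfields only through
$U^i(y)=\int_0^y(\Sigma^i+\bar\Sigma^i-\partial_yV^i)$. Eliminating them gives,
up to a constant factor,
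\begin{eqnarray}
e^{-K/3}\equiv\Omega&=&3\int_0^1dy\,\big[s(y)\,\cN(\partial_yU)\big]^{1/3},
\label{action}\\
s(y)&=&s_o-\beta_0\cdot U-\sum_{n=1}^N(\beta_n\cdot U-z_n)_+ ,\label{sy}
\end{eqnarray}
evaluated on the stationary path with $U(0)=0$ and $U(1)=t$. Here
$(x)_+=\max(x,0)$, and $s(y)$ is the Calabi--Yau volume. The sum in (\ref{sy})
says that $s$ is continuous while the flux jumps by $\beta_n$ at the $n$-th
five-brane, which sits at $\beta_n\cdot U=z_n$. This extends to several moduli
the treatment in Section 2.3 of~\cite{PS1}. At the hidden wall,
\begin{equation}
s(1)\equiv s_h=s_o-\beta_0\cdot t-\sum_n\tilde z_n,\qquad
\tilde z_n=\beta_n\cdot t-z_n .
\end{equation}
As a check, the straight path $U=yt$ gives the first-order result
$K=-\ln\cN(t)-\ln[s_o-\frac12\beta_0\cdot t-\sum_n\tilde z_n^2/(2\beta_n\cdot t)]$,
which is the known five-brane K\"ahler potential~\cite{MPS}.

To find the stationary path, define a function $\cV$ on an open cone in $H^4$ by
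\begin{equation}
p_i=\partial_i\ln\cN(\omega),\qquad \cV(p)=1/\cN(\omega),
\end{equation}
where $\omega$ runs over the K\"ahler cone. By the Hodge index theorem,
$\ln\cN$ has a negative definite Hessian there, so $\omega\mapsto p$ is
one-to-one. Since $p\cdot\omega=3$, we have $\partial\ln\cV/\partial p=\omega$.
Hence $\cV$ is homogeneous of degree three and $(\ln\cV)''$ is negative definite.
We write $v=\cV'(p)=\cV\omega$, which is a K\"ahler class. The matrix $\cV''$ is
invertible, because $\cV''p=2v$, $p\cdot v>0$, and $\cV''$ is negative definite
on the kernel of $v$.

The momentum conjugate to $U^i$ in (\ref{action}) is
$p_i=s^{1/3}\cN^{-2/3}\partial_i\cN$, and it obeys $\cV(p)=s$. In the coordinate
$d\lambda=s^{-2/3}\cN(\partial_yU)^{1/3}dy$, the Euler--Lagrange equations give
\begin{equation}
p(\lambda)=p_0-\sum_{k=0}^N\beta_k\,(\lambda-\lambda_k)_+ ,\qquad
\frac{dU}{d\lambda}=v(p(\lambda)).\label{wall}
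\end{equation}
The observable wall is at $\lambda_0=0$, the five-branes are at $\lambda_n$, and
the hidden wall is at $\lambda_{N+1}\equiv\ell$. This is the BPS domain wall
of~\cite{LOSW,LOW2}, with the $p_i$ as its harmonic functions. We assume that
$p(\lambda)$ stays in the domain of $\cV$. A subscript $n$ on $p$ or $v$ denotes
the value at $\lambda_n$, and a subscript $h$ the value at $\ell$.

Collect the parameters of the wall in $L=(p_0,\lambda_1,\dots,\lambda_N,\ell)$
and the moduli in $X=(t^i,\tilde z_n,s_h)$. Then (\ref{wall}) gives
\begin{equation}
\Phi(L)\equiv\int_0^\ell\cV(p(\lambda))\,d\lambda,\qquad
\Omega=3\Phi,\qquad X=\frac{\partial\Phi}{\partial L},\qquad s_o=\cV(p_0).
\label{dual}
\end{equation}
The function $\Phi$ is homogeneous of degree four, so
\begin{equation}
\Phi''L=3X,\qquad \Phi'''(L,\cdot,\cdot)=2\Phi'' .\label{euler}
\end{equation}

We shall need that {\it the Hessian $\Phi''$ is invertible}. Take a real
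variation $\Delta L$ with $\Delta\Phi=0$, and put
\begin{equation}
\pi(\lambda)=\Delta p_0+\sum_{0<\lambda_n<\lambda}\beta_n\Delta\lambda_n,\qquad
\gamma(\lambda)=\sum_{\lambda_k<\lambda}\beta_k .
\end{equation}
Direct differentiation gives
\begin{equation}
\Phi''(\Delta L,\Delta L)=\int_0^\ell\cV''(\pi,\pi)\,d\lambda
-\sum_{n=1}^N\beta_n\cdot v_n\,\Delta\lambda_n^2
+\big[2\Delta\ell\;v\cdot\pi-\Delta\ell^2\,v\cdot\gamma\big]_{\lambda=\ell}.
\end{equation}
Define $\xi(\lambda)=-\cV^{-1}\int_0^\lambda v\cdot\pi$ and $\chi=\pi-\xi\gamma$.
Then $\cV\,d\xi/d\lambda=-v\cdot\chi$, and $\Delta\Phi=0$ means
$\xi(\ell)=\Delta\ell$. Between the branes,
\begin{equation}
\cV''(\pi,\pi)=\cV''(\chi,\chi)+2\frac{d\xi}{d\lambda}\,v\cdot\chi
-\frac{d}{d\lambda}\big(2\xi\,v\cdot\pi-\xi^2\,v\cdot\gamma\big).
\end{equation}
Integrating, and including the jumps of the last bracket, we obtain
\begin{equation}
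\Phi''(\Delta L,\Delta L)=\int_0^\ell\Big[\cV\,(\ln\cV)''(\chi,\chi)
-\frac{(v\cdot\chi)^2}{\cV}\Big]d\lambda
-\sum_{n=1}^N\beta_n\cdot v_n\big(\Delta\lambda_n-\xi(\lambda_n)\big)^2 .
\end{equation}
No term is positive, since $\beta_n\cdot v_n>0$. If the total vanishes, then
$\chi=0$, hence $\xi=0$, hence $\Delta L=0$. Thus $\Phi''$ is negative definite
on the kernel of $\Phi'$. By (\ref{euler}), $L$ is $\Phi''$-orthogonal to this
kernel and $\Phi''(L,L)=12\Phi>0$. This proves the claim, and $L$ can be used
as local coordinates on the moduli space.

Now we add the observable matter. Write its K\"ahler metric as
$\tilde K_{I\bar J}=e^{K/3}Y_{I\bar J}$. In the five-dimensional Einstein frame,
the kinetic matrix $g_{I\bar J}$ on the wall depends on the shape of the
Calabi--Yau space but not on its volume~\cite{LOSW}. In the frame where $\Omega$
multiplies the four-dimensional curvature, the metric induced on the wall is
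$s_o^{1/3}g_{\mu\nu}$. A term of order $|C|^2$ is evaluated on the unperturbed
solution, so, up to a constant,
\begin{equation}
Y_{I\bar J}=s_o^{1/3}\,g_{I\bar J}(b).\label{Y}
\end{equation}
Here $b$ is the K\"ahler class on the observable wall, normalized by
\begin{equation}
\cN(b)=1,\qquad p_0=s_o^{1/3}\,\partial\cN(b).\label{pb}
\end{equation}
Eq.~(\ref{Y}) agrees with the superspace coupling of~\cite{PS1}. There the wall
fields move the initial point to $U(0)=k(C,\bar C)$, and this changes $\Omega$
by $-p_0\cdot k$.

Fields $\phi$ on the hidden wall move the other end point. They enter through
$t\to t-k_h(\phi,\bar\phi)$ at fixed $s_o$ and $z_n$~\cite{PS1,PS2}, and from now
on $t$ denotes this combination.

\section{Soft Terms}

Regard the $X^A$ as real superfields, with $\theta^2$ components $F^A$ and
$\theta^2\bar\theta^2$ components $D^A$. The latter vanish for $s_o$ and $z_n$.
For $t^i$ they equal $-\Theta^i$, where
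\begin{equation}
\Theta^i=F^\phi\bar F^{\bar\phi}\,\partial_\phi\partial_{\bar\phi}k_h^i
\end{equation}
is the contribution of the hidden wall. For any function $R(X)$, put
\begin{equation}
\delta R=F^AR_A,\qquad\bar\delta R=\bar F^AR_A,\qquad
\dd R=F^A\bar F^BR_{AB}+D^AR_A .
\end{equation}
Let $V_0$ be the vacuum energy, and $W_{IJK}$ the holomorphic Yukawa couplings,
which do not depend on $X$. In terms of $Y$, the standard
formulas~\cite{KL,BIMS} read
\begin{eqnarray}
M\equiv M_{1/2}&=&\delta\ln s_o,\\
m^2&=&\tfrac23V_0-\big(\dd Y-\delta Y\,Y^{-1}\bar\delta Y\big)Y^{-1},\\
A_{IJK}&=&-(\delta Y\,Y^{-1})_I{}^{I'}W_{I'JK}-\mbox{two similar terms}.
\end{eqnarray}
The trilinear terms are universal if $A_{IJK}=A\,W_{IJK}$. Because $f^o$ is
chiral, $\dd s_o=0$, and so $-\dd\ln s_o=|M|^2$. Inserting (\ref{Y}), we find
\begin{eqnarray}
m^2&=&m_*^2-\big(\dd g-\delta g\,g^{-1}\bar\delta g\big)g^{-1},\qquad
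m_*^2\equiv\tfrac13|M|^2+\tfrac23V_0,\label{m2}\\
A_{IJK}&=&-M\,W_{IJK}-(\delta g\,g^{-1})_I{}^{I'}W_{I'JK}
-\mbox{two similar terms}.\label{A}
\end{eqnarray}
All the flavour dependence therefore comes from two vectors,
\begin{equation}
u=\delta b,\qquad w=\dd b .
\end{equation}
They follow from (\ref{pb}) and from the $p_0$ components of
\begin{equation}
\delta L=(\Phi'')^{-1}F,\qquad
\dd L=(\Phi'')^{-1}\big[D-\Phi'''(\delta L,\bar\delta L)\big],\label{dL}
\end{equation}
which are obtained by differentiating $X=\Phi'(L)$. Eqs.~(\ref{m2})--(\ref{dL})
give the soft terms at any warping. We draw three consequences, each valid for
arbitrary $F$-terms.

\medskip
(I) {\it One K\"ahler modulus.} Here $b$ is constant, so $m^2=m_*^2$ and $A=-M$
for any bundle and any five-branes. For the standard embedding this is implicit
in Eq.~(3.9) of~\cite{PS1}. When the first-order functions are used without
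re-expansion at $V_0=0$, one finds tachyons and, with five-branes, scalars
heavier than the gauginos~\cite{Li,CM}. For $h_{(1,1)}=1$, neither survives the
resummation.

\medskip
(II) {\it Orbifolds.} In the $Z_3$ model, $t$ is a Hermitian $3\times3$ matrix,
$\cN=\det t$, and the matter enters through
$k_{i\bar j}\propto C_i\bar C_{\bar j}$~\cite{FKP,Li}. Then $p_0$ is a Hermitian
matrix $P$, with $Y\propto P$ and $\det P=\cV(p_0)=s_o$. The other models are
restrictions of this one. The matrix $P$ has blocks of sizes two and one for
$Z_6$, and is diagonal for $Z_{12}$. For $SU(2)\times U(1)$ it is diagonal with
two equal entries, and the corresponding mass is counted twice.

The trace of $m^2$ is $2V_0-\dd\ln\det P$. The Yukawa coupling is proportional
to $\epsilon^{ijk}$, so $A=-\delta\ln\det P$. In all four models, therefore,
\begin{equation}
m_1^2+m_2^2+m_3^2=|M|^2+2V_0,\qquad A=-M .\label{sum}
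\end{equation}
These are the weakly coupled tree-level relations of~\cite{BIMS}. We see that
they are unchanged by the warping, by five-branes and by the hidden wall.

\medskip
(III) {\it Standard embedding.} For the $27$'s associated with $(1,1)$ forms,
$g$ is $G=-\partial\partial\ln\cN$ evaluated at $b$, and
$W_{ijk}\propto d_{ijk}$~\cite{DKL,LOSW}. The weakly coupled soft terms were
studied in~\cite{KM}. We show that, at any warping, the lightest and heaviest
eigenvalues of $m^2$ satisfy
\begin{equation}
m_-^2\le m_*^2\le m_+^2,\qquad
(m_+^2-m_*^2)(m_*^2-m_-^2)\ge\tfrac13\,G(\varrho,\varrho),\label{bound}
\end{equation}
where $\varrho=2w+G^{-1}(\delta G)\bar u$.

Start from $Gb=\partial\ln\cN$, which gives $G(b,b)=3$. The derivative of $G$ is
totally symmetric, so $(\delta G)\bar u=(\bar\delta G)u$ is real. Differentiating
$Gb=\partial\ln\cN$ once and twice gives
\begin{equation}
(\delta G)\,b=-2Gu,\qquad(\dd G)\,b=-2Gw-3(\delta G)\bar u .\label{Gid}
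\end{equation}
The constraint $\ln\cN(b)=0$ gives $G(b,u)=0$ and $G(b,w)=G(u,\bar u)$. Regard
(\ref{m2}) as a $G$-Hermitian operator on $H^{1,1}$. Then
\begin{equation}
m^2\,b=m_*^2\,b+\varrho,\qquad G(b,\varrho)=2G(b,w)-2G(u,\bar u)=0 .\label{mb}
\end{equation}
Thus $m^2$ has expectation value $m_*^2$ in the direction $b$. This gives the
first part of (\ref{bound}). The second part is the expectation value of the
non-negative operator $(m_+^2-m^2)(m^2-m_-^2)$ in the same direction.

In particular, for $V_0=0$ the lightest of these scalars has
$m_-^2\le|M|^2/3$ on every Calabi--Yau space. If their masses are universal,
the common value must be $|M|^2/3$.

\section{Universality of the Soft Terms}

{\it A pattern is flavour blind if and only if $u=w=0$.} Sufficiency is clear
from (\ref{m2}). For necessity, take $g={\rm diag}(1,e^{\varphi(b)})$, for which
the mass splitting is $\varphi'\cdot w+\varphi''(u,\bar u)$. A function $\varphi$
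with zero gradient and positive Hessian forces $u=0$. A linear $\varphi$ then
forces $w=0$. By (\ref{m2}) and (\ref{A}), every flavour blind pattern has
\begin{equation}
m_0^2=\tfrac13|M|^2+\tfrac23V_0,\qquad A=-M .\label{univ}
\end{equation}

One may worry that asking for every $g$ is too strong. However, {\it for the
standard embedding, if $\cN$ has no continuous linear symmetry, the masses and
trilinear terms of the $(1,1)$ multiplets are universal only if $u=w=0$.}
To see this, put $\Gamma=G^{-1}\delta G$. By (\ref{A}), universal trilinear terms
mean $d(\Gamma x,x,x)=c\,d(x,x,x)$ for all $x$. At $x=b$ we have $\Gamma b=-2u$
and $d(u,b,b)=0$, so $c=0$. Then $\Gamma$ generates a symmetry of $\cN$, so
$\Gamma=0$ and $u=0$. Finally, by (\ref{mb}), universal masses require
$\varrho=2w=0$.

The hypothesis holds whenever the projective cubic $\cN=0$ is non-singular. The
quadrics $\partial_i\cN$ then form a regular sequence, and so admit no relation
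with linear coefficients. An example is the bicubic, with
$\cN\propto\omega^1\omega^2(\omega^1+\omega^2)$. The orbifold models do have
continuous symmetries, and for them flavour blindness is only sufficient.

We now solve $u=w=0$. For each pair $0\le k<m\le N+1$, define vectors
$r_n^{km}\in H^2$, $m\le n\le N+1$, by $r_m^{km}=\cV''(p_m)\beta_k$ and, for $n>m$,
\begin{equation}
r_n^{km}=\int_{\lambda_m}^{\lambda_n}\cV'''(\beta_k,\beta_m)\,d\lambda
-\sum_{l=m}^{n-1}\frac{\beta_l\cdot r_l^{km}}{\beta_l\cdot v_l}
\int_{\lambda_l}^{\lambda_n}\cV''\beta_l\,d\lambda .\label{rec}
\end{equation}
Put $r^{km}=r_{N+1}^{km}$. These vectors depend only on the supersymmetric domain
wall. Our main result is the following.

\medskip\noindent
{\it The flavour blind patterns are exactly those with
\begin{equation}
F^A=M\,X^A+\sum_{n=1}^{N+1}\eta_n\,\frac{\partial X^A}{\partial\lambda_n},
\label{main1}
\end{equation}
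where $M$ is arbitrary and the complex numbers
$\eta_0=0,\eta_1,\dots,\eta_{N+1}$ satisfy
\begin{equation}
\sum_{0\le k<m\le N+1}|\eta_k-\eta_m|^2\,r^{km}-\Theta\;\in\;\mathbb R\,v_h .
\label{main2}
\end{equation}
The derivatives are taken at fixed $p_0$, and $M$ is the gaugino mass.}

\medskip\noindent
The condition (\ref{main2}) consists of $h_{(1,1)}-1$ real equations.

To prove this, note that by (\ref{pb}) and $\dd s_o=0$, the conditions $u=w=0$
are equivalent to
\begin{equation}
\delta p_0=\tfrac13M\,p_0,\qquad\dd p_0=-\tfrac29|M|^2p_0 .
\end{equation}
Define
\begin{equation}
\eta=\delta L-\tfrac13M\,L,\qquad
\zeta=\dd L+\tfrac29|M|^2L+\tfrac23\,(M\bar\eta+\bar M\eta).
\end{equation}
The pattern is flavour blind exactly when the $p_0$ components of $\eta$ and
$\zeta$ vanish. By (\ref{euler}), the equations (\ref{dL}) become
\begin{equation}
F=M\,X+\Phi''\eta,\qquad D=\Phi''\zeta+\Phi'''(\eta,\bar\eta).\label{FD}
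\end{equation}
The first of these is (\ref{main1}). Conversely, any $F$ of the form
(\ref{main1}) has $\delta s_o=Ms_o$, because $s_o=\cV(p_0)$.

The second equation in (\ref{FD}) has a simple meaning. Keep $p_0$ constant, and
replace each $\lambda_n$ by
$\lambda_n+\theta^2\eta_n+\bar\theta^2\bar\eta_n+\theta^2\bar\theta^2\zeta_n$.
Then $X$ must acquire the prescribed $\theta^2\bar\theta^2$ components. This is
automatic for $s_o$. Let $E_n$ be the $\theta^2\bar\theta^2$ component of
$U_n=\int_{\lambda_0}^{\lambda_n}v\,d\lambda$. Since $z_n=\beta_n\cdot U_n$ and
$t=U_{N+1}$, the remaining conditions are
\begin{equation}
\beta_n\cdot E_n=0\quad(1\le n\le N),\qquad E_{N+1}=-\Theta .\label{E}
\end{equation}

To calculate $E_n$, allow $\lambda_0$ to vary as well. Then $U_n$ is invariant
under a common shift of $\lambda_0,\dots,\lambda_n$, so the rows of its Hessian
sum to zero. Therefore
\begin{equation}
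\sum_{k,m}\eta_k\bar\eta_m\,\partial_k\partial_mU_n
=-\sum_{k<m}|\eta_k-\eta_m|^2\,\partial_k\partial_mU_n ,
\end{equation}
where $\partial_k=\partial/\partial\lambda_k$. From (\ref{wall}), for $k<m<n$ and
$1\le l<n$,
\begin{eqnarray}
\partial_nU_n=v_n,&\qquad&
\partial_lU_n=\int_{\lambda_l}^{\lambda_n}\cV''\beta_l\,d\lambda,\nonumber\\
\partial_k\partial_mU_n=\int_{\lambda_m}^{\lambda_n}\cV'''(\beta_k,\beta_m)\,d\lambda,
&\qquad&\partial_k\partial_nU_n=\cV''(p_n)\beta_k ,
\end{eqnarray}
and the last formula holds for every $k<n$. Hence
\begin{equation}
E_n=\zeta_nv_n+\sum_{l=1}^{n-1}\zeta_l\,\partial_lU_n
-\sum_{k<m\le n}|\eta_k-\eta_m|^2\,\partial_k\partial_mU_n .
\end{equation}
Since $\beta_n\cdot v_n>0$, the first $N$ conditions in (\ref{E}) fix
$\zeta_1,\dots,\zeta_N$ in turn. By induction on $n$, using (\ref{rec}),
\begin{equation}
E_n=\zeta_nv_n-\sum_{k<m\le n}|\eta_k-\eta_m|^2\,r_n^{km}.
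\end{equation}
The last condition in (\ref{E}) can be met by a choice of $\zeta_{N+1}$ if and
only if (\ref{main2}) holds. This completes the proof.

We now discuss the solutions. Below, $J$ is the K\"ahler form on the observable
wall, so that $p_0$ is proportional to the class of $J\wedge J$.

\medskip
(I) {\it The aligned pattern.} For $\Theta=0$, the choice $\eta=0$ always solves
(\ref{main2}). Thus $F^A=MX^A$ is flavour blind for any Calabi--Yau space, any
five-branes and any warping.

Since $\Omega$ has degree $4/3$ in $X$, we have $K_AX^A=-4$ and
$K_{AB}X^AX^B=4$. Hence $4|M|^2=3m_{3/2}^2+V_0$. For $V_0=0$, Eq.~(\ref{univ})
gives
\begin{equation}
m_0=\tfrac12\,m_{3/2},\qquad|M|=\tfrac{\sqrt3}{2}\,m_{3/2},\qquad A=-M .
\label{pred}
\end{equation}
At zeroth order, this is the goldstino angle $\sin\theta=1/2$.

In a Minkowski vacuum, the two sgoldstinos have mean squared mass
$(2-3R)m_{3/2}^2$ for any superpotential. Here $R$ is the holomorphic sectional
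curvature along $F$, normalized to $2/n$ for $K=-n\ln(T+\bar T)$~\cite{GRS}.
Homogeneity gives $K_{ABC}X^BX^C=2K_A$, $K_{ABCD}X^AX^BX^CX^D=24$ and
$K^{AB}K_AK_B=4$. So $R=(24-16)/16=1/2$, and there is a modulus with
\begin{equation}
m_{\rm modulus}^2\le\tfrac12\,m_{3/2}^2=2m_0^2 .\label{mod}
\end{equation}

\medskip
(II) {\it No five-branes.} The condition (\ref{main2}) reduces to
\begin{equation}
|\eta_1|^2\,\cV''(p_h)\beta_0-\Theta\;\in\;\mathbb R\,v_h .\label{N0}
\end{equation}
Take $\Theta=0$. Recall that $\cV''$ is invertible, that $\cV''(p_h)p_h=2v_h$,
and that $p_h=p_0-\ell\beta_0$. So either $\eta_1=0$, or $\beta_0$ is
proportional to $p_0$. That is, {\it the aligned pattern is the only flavour
blind one, unless the wall charge is proportional to $J\wedge J$}. Away from this
locus, dilaton domination is never flavour blind. On it, the shape of the
Calabi--Yau space is constant along the interval, and the whole plane spanned
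by the dilaton and the overall modulus is flavour blind.

In particular, consider the standard embedding with a non-singular cubic, at a
point where $c_2$ is not proportional to $J\wedge J$. For the bicubic, this means
$b^1\ne b^2$. There, universal soft terms in a Minkowski vacuum imply
(\ref{pred}) and (\ref{mod}).

If $\Theta\ne0$, Eq.~(\ref{N0}) says when the contact terms between the
walls~\cite{ADGT,AS} cancel the flavour violation due to the warping. The
condition involves only data on the hidden wall.

\medskip
(III) {\it Five-branes.} Take $\Theta=0$ and $h_{(1,1)}\ge2$. Uniqueness can now
fail. For example, if $\beta_0=0$ then every $r^{0m}$ vanishes, and
$\eta_1=\dots=\eta_{N+1}$ is a solution at any warping.

At weak warping there is a simple criterion. Fix $p_0$, the charges and the
ratios $\lambda_n/\ell$. Let $\beta_k^\perp$ be the image of $\beta_k$ in
$H^4/\mathbb Rp_0$, and let ${\cal C}$ be the convex hull of
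$\beta_0^\perp,\dots,\beta_N^\perp$. Then, for all sufficiently small $\ell$:
\begin{itemize}
\item {\it If $0\notin{\cal C}$, the aligned pattern is the only flavour blind
one.}
\item {\it If $0$ is in the interior of ${\cal C}$, there are others. They
include a family of $\eta$'s of real dimension $2N+3-h_{(1,1)}$.}
\end{itemize}

Indeed, (\ref{rec}) is smooth at $\ell=0$. It gives $r^{km}=O(\ell)$ for
$m\le N$, while $r^{k,N+1}=\cV''(p_h)\beta_k$. Use the independent variables
$\nu_k=\eta_k-\eta_{N+1}$, $0\le k\le N$. Multiply (\ref{main2}) by
$\cV''(p_h)^{-1}$, and project along $p_h$ onto a fixed complement of $p_0$. The
condition becomes
\begin{equation}
\sum_{k=0}^N|\nu_k|^2\beta_k^\perp+O(\ell\,|\nu|^2)=0,\label{weak}
\end{equation}
where the remainder is a Hermitian form in $\nu$ that is smooth in $\ell$.

If $0\notin{\cal C}$, some linear functional is positive on all the
$\beta_k^\perp$. Applied to (\ref{weak}), it gives a positive definite form for
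small $\ell$, so $\nu=0$. If $0$ is interior, the $\beta_k^\perp$ span the
quotient, and $\sum_kc_k\beta_k^\perp=0$ with all $c_k>0$. At $\ell=0$, the point
$\nu_k=\sqrt{c_k}$ is then a zero of (\ref{weak}) with surjective differential.
The implicit function theorem gives the stated family.

So at weak warping, new patterns require a non-trivial non-negative combination
of the observable and five-brane charges to be proportional to $J\wedge J$.

\section{Soft Terms in the $Z_{12}$ Case}

We return to the model of~\cite{Li}, with no five-branes and
$f^{o,h}=S\pm\sum_i\alpha_iT_i$. Then $(\beta_0)_i=2\alpha_i$ and
$\cV=p_1p_2p_3$, where subscripts now label the three tori. Put $s=S+\bar S$ and
$\varepsilon_i=\alpha_it_i/s$. Let $q_i$ be the value of $p_i$ at
$\lambda=\ell/2$, and define
\begin{equation}
Q=q_1q_2q_3,\qquad x_i=\alpha_i\ell/q_i .
\end{equation}
The physical region is $|x_i|<1$. Let $e_1,e_2,e_3$ be the elementary symmetric
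polynomials of the $x_i$, and let $(i,j,k)$ be a permutation of $(1,2,3)$. From
(\ref{dual}),
\begin{eqnarray}
\Phi=\ell Q\,(1+\tfrac13e_2),&\quad&
t_i=\ell q_jq_k+\tfrac13\ell^3\alpha_j\alpha_k,\qquad s=Q\,(1+e_2),\label{z12}\\
Y_i=q_i(1+x_i),&\quad&
\varepsilon_i=\frac{x_i+e_3/3}{1+e_2},\qquad s_o=Q\prod_j(1+x_j).
\end{eqnarray}
With the normalization of~\cite{Li}, the matter metric is
\begin{equation}
\tilde K_{i\bar i}=\frac2{t_i}\,\frac{(1+x_i)(3+x_jx_k)}{3+e_2}
=\frac2{t_i}\big(1+\varepsilon_i+O(\varepsilon^2)\big).
\end{equation}
The first-order term agrees with Eq.~(3.25) of~\cite{PS1}. Ref.~\cite{Li} has the
average $\bar\varepsilon=\frac13\sum_j\varepsilon_j$ in place of
$\varepsilon_i$, and so misses the flavour dependence of the correction.

Consider dilaton domination, with $V_0=0$ and $\Theta=0$. Then $M=F^S/s_o$ and
$m_i^2=-|F^S|^2\partial_s^2\ln Y_i$ at fixed $t$. Let $\cD=\ell\,d/d\ell$ at fixed
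$t$. By (\ref{z12}), $\cD\ln(q_jq_k)=-1-x_jx_k$. It follows that
\begin{equation}
\cD\ln Q=-\tfrac12(3+e_2),\qquad\cD x_i=\tfrac12(3+e_2)\,x_i-e_3 ,
\end{equation}
and then
\begin{eqnarray}
\cD s=-\tfrac12Q\Delta,&\qquad&\Delta=(3+e_2)(1-e_2)+4e_1e_3,\\
\cD\ln Y_i=-\frac{n_i}{2(1+x_i)},&\qquad&n_i=1+e_2-2x_i-2x_jx_k .
\end{eqnarray}
The invertibility of $\Phi''$ ensures $\Delta\ne0$. Using
$\partial_s=-2\cD/(Q\Delta)$ twice, we obtain
\begin{equation}
\frac{m_i^2}{|M|^2}=\frac{2\prod_j(1+x_j)^2}{\Delta}
\Big(\cD+\frac{3+e_2}2\Big)\frac{n_i}{(1+x_i)\Delta}.\label{dil}
\end{equation}
This is a rational function of the $x_i$, valid in the whole physical region.
At weak warping it gives
\begin{equation}
m_i^2/|M|^2=\tfrac13-2(\varepsilon_i-\bar\varepsilon)+O(\varepsilon^2).
\end{equation}

Two special cases show how much the result depends on the distribution of the
charge. Let $\varepsilon=\sum_i\varepsilon_i$. For equal $\varepsilon_i$,
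Eq.~(\ref{dil}) gives $m_i^2=|M|^2/3$ for all $|\varepsilon|<1$. For
$\alpha_1=\alpha_2=0$ it gives
\begin{equation}
m_1^2=m_2^2=\tfrac13(1+\varepsilon)^2|M|^2,\qquad
m_3^2=\big[1-\tfrac23(1+\varepsilon)^2\big]|M|^2 .
\end{equation}
Both cases obey (\ref{sum}). In the second, the third family is tachyonic for
$\varepsilon>\sqrt{3/2}-1\approx0.22$. The formulas of~\cite{Li} do not
distinguish the two cases. They give equal masses in both, tachyonic for
$\varepsilon>3(\sqrt{3/2}-1)\approx0.67$.

\section{Conclusion}

We have calculated the soft terms of five-dimensional heterotic M-theory to all
orders in the warping, and classified the flavour blind patterns of SUSY
breaking. They always exist, and they always give $A=-M_{1/2}$ and, at zero
vacuum energy, $m_0^2=|M_{1/2}|^2/3$. Without five-branes and hidden-wall
$F$-terms, the pattern is unique unless the wall charge is proportional to
$J\wedge J$. It then fixes the ratios of the gravitino, gaugino and scalar
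masses, and requires a light modulus. With five-branes, the patterns are the
solutions of (\ref{main2}).

For the orbifold models, the weakly coupled sum rule survives the warping. In
the $Z_{12}$ case, dilaton domination gives splittings of order one already at
moderate warping, unless the three $\alpha_it_i$ are nearly equal.

We have not constructed a superpotential that selects a flavour blind pattern.
The stabilization mechanism of~\cite{CJ} produces the required alignment in
type IIB vacua, and it is a natural candidate here.

\end{document}
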